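\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the expansions for the self-interaction force of dislocation curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The force which a dislocation loop exerts on itself is given in linear elasticity by a divergent line integral, which has to be regularized at the scale $\e$ of the dislocation core. Van Meurs expanded two such regularizations up to an error $O(\e)$, uniformly along the loop, and estimated the error of a numerical scheme for them. We give short proofs of both results, under the same hypotheses and with the same error terms. We parametrize the loop by the signed distance to the point at which the force acts. Both forces then reduce to elementary integrals in one variable, and neither Stokes' Theorem nor elliptic integrals are needed. The computation also corrects two formulas: one constant in the expansions lacks a multiple of $\log 2$, and on non-uniform meshes the scheme needs one more local term.
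\end{abstract}

\section{Introduction}

Metals deform plastically through the motion of line defects called dislocations. A curved dislocation is driven in part by its own stress field. Linear elasticity makes this field infinite on the dislocation itself, so every model for the self-interaction force contains a regularization, and one would like to know how the force depends on it. For two standard models this question was answered by van Meurs \cite{vM}. Our purpose is to derive his answer by a much shorter argument.

We work in the setting of \cite{vM}. The medium is isotropic with Poisson ratio $\nu \in (-1,\frac12)$, and the dislocation is a closed regular curve $\Gamma \subset \R^2$, oriented counter-clockwise, with Burgers vector $e_1$. Its unit tangent and outward unit normal at $x$ are written as
\[
  \tau(x) = \begin{bmatrix} -\sin\phi(x) \\ \cos\phi(x) \end{bmatrix},
  \qquad
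  n(x) = \begin{bmatrix} \cos\phi(x) \\ \sin\phi(x) \end{bmatrix}.
\]
The curvature $\kappa$ is defined by $d\tau/ds = \kappa n$, where $s$ is arc length, so that circles have negative curvature.

The two models are built from the matrices
\[
  M := \begin{bmatrix} 0 & -1 \\ 1-\nu & 0 \end{bmatrix},
  \qquad
  K := \begin{bmatrix} 0 & 0 \\ 1-\nu & 0 \end{bmatrix}
\]
and the kernels
\begin{equation} \label{G}
  G(z) := \frac{M^T z}{|z|^3},
  \qquad
  G_\e(z) := \frac{M^T z}{(|z|^2+\e^2)^{3/2}} + \frac{3\e^2 K^T z}{2(|z|^2+\e^2)^{5/2}},
\end{equation}
where $\e > 0$ is the radius of the core. The first model \cite{HL} keeps the classical kernel $G$ and integrates only over $\Gamma_\e(x) := \Gamma \setminus B(x,\e)$. The second uses the smooth kernel $G_\e$, which comes from the non-singular theory of Cai, Arsenlis, Weinberger and Bulatov \cite{CAWB}. Up to a constant factor, the normal components of the two forces at $x \in \Gamma$ are
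\[
  F_\e(x) := \int_{\Gamma_\e(x)} G(y-x) \cdot \tau(y) \, dy,
  \qquad
  \cF_\e(x) := \oint_\Gamma G_\e(y-x) \cdot \tau(y) \, dy.
\]
Section \ref{s:i:ana} concerns their behavior as $\e \to 0$, and Section \ref{s:i:num} their computation from finitely many points of $\Gamma$. All our comments on \cite{vM} refer to its arXiv text.

\subsection{The expansions of $F_\e$ and $\cF_\e$}
\label{s:i:ana}

For other regularizations of the core, the term of order $|\log\e|$ and parts of the term of order $1$ were computed in \cite{GB,Lothe,ZWX}. The complete term of order $1$ for $F_\e$ and $\cF_\e$ is the subject of \cite[Theorem 1.1]{vM}. Its nonlocal part is expressed through the osculating circle
\[
  \cC(x) := \partial B\Big( x + \frac{n(x)}{\kappa(x)}, \frac1{|\kappa(x)|} \Big),
\]
which is understood to be the tangent line at $x$ if $\kappa(x) = 0$. As in \cite{vM}, $\cC(x)$ is oriented so that it passes through $x$ in the direction $-\tau(x)$, and an integral over a union of oriented curves is the sum of the integrals. We put $\cC_\e(x) := \cC(x) \setminus B(x,\e)$, and we read $\kappa\log|\kappa|$ as $0$ when $\kappa = 0$.

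\begin{thm}[{\cite[Theorem 1.1]{vM}, with $C_\phi$ corrected}] \label{t:ana}
Suppose that the closed curve $\Gamma$ is of class $C^3$ and does not intersect itself. Then
\begin{equation} \label{Psi}
  \Psi(x) := \lim_{\e \to 0} \int_{\Gamma_\e(x) \cup \cC_\e(x)} G(y-x) \cdot \tau(y) \, dy
\end{equation}
exists at every $x \in \Gamma$. Moreover, as $\e \to 0$ and uniformly in $x$,
\begin{align}
  F_\e(x) &= \kappa(x) A_{\phi(x)} \log\frac1{\e|\kappa(x)|} + \kappa(x) B_{\phi(x)} + \Psi(x) + O(\e), \label{Fe:t} \\
  \cF_\e(x) &= F_\e(x) + \kappa(x) C_{\phi(x)} + O(\e), \label{cFe:t}
\end{align}
where
\begin{align*}
  A_\phi &:= 1 + \nu - 3\nu\cos^2\phi, \\
  B_\phi &:= 2\big( \log 2 - (1-\log 2)\nu - (3\log 2 - 2)\nu\cos^2\phi \big), \\
  C_\phi &:= \tfrac12\big( -3 - \nu + 3(1+\nu)\cos^2\phi \big) + A_\phi \log 2.
\end{align*}
\end{thm}

\paragraph{Idea of the proof}
For small $r$, exactly two points of $\Gamma$ lie at distance $r$ from $x$. The denominators in \eqref{G} take the same value at both points. If we add the contributions of the two points, the strongest singularity cancels, and Taylor's formula shows that $F_\e$ has the density $\kappa A_\phi / r + O(1)$ with respect to $dr$. This gives the logarithm and the error term in \eqref{Fe:t}. The constant $B_\phi$ comes from one explicit integral over the circle. The same pairing, followed by the substitution $r = \e t$, gives \eqref{cFe:t}.

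The distance parameter is borrowed from the theory of Hadamard finite parts. O'Hara and Solanes use it, together with the resulting parity, to regularize Riesz energies \cite[Section 3.1]{OS}, and O'Hara applies it to the self-inductance of a wire, where he also compares two regularizations \cite[Section 2]{OHara}. The comparison of a cut-off with the smoothing $|z|^2 \to |z|^2 + \e^2$ is classical for vortex filaments; see \cite[Chapter 11]{Saffman}. The subtraction of the osculating circle in \eqref{Psi} goes back to Gavazza and Barnett \cite{GB}. We use no result from these works or from \cite{vM}.

\paragraph{Remarks}
First, the summand $A_\phi \log 2$ of $C_\phi$ is absent in \cite{vM}. Since $A_\phi > 0$, Theorem \ref{t:ana} shows that \eqref{cFe:t} fails without this summand wherever $\kappa(x) \neq 0$. The discrepancy is due to an arithmetic slip in \cite[Section 2.2]{vM}. There, $\log(4/\sqrt{1-k^2})$ with $k^2 = 1/(1+\ell^2)$ is expanded as $\log\frac1\ell + \log 2 + o(1)$, whereas it equals $\log\frac1\ell + 2\log 2 + o(1)$. This quantity enters $\cF_\e$ with the factor $\kappa A_\phi$. Hence the repaired computation of \cite{vM} confirms our value of $C_\phi$.

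Second, the supplementary statements which accompany the theorem in \cite{vM} (a rate in \eqref{Psi}, a second formula for $\Psi$, and the case of $C^{2,\alpha}$ curves) follow as well; see Remark \ref{r:extra}.

\paragraph{Contribution}
The proof in \cite{vM}, which is the only earlier one we know of, applies Stokes' Theorem to the thin regions between $\Gamma$ and $\cC(x)$. It has to distinguish three signs of the curvature, and to allow for infinitely many such regions. For \eqref{cFe:t} it further needs estimates on the curls of $G_\e$ and $G_\e - G$, and the asymptotics of four complete elliptic integrals. We replace all of this by one Taylor expansion and three elementary primitives. The circle serves only to identify the constant term in \eqref{Fe:t}, and it does not appear in the proof of \eqref{cFe:t}.

\subsection{Discretizations of $F_\e$ and $\cF_\e$}
\label{s:i:num}

The second result of \cite{vM} approximates both forces on a mesh whose size $h$ is unrelated to $\e$. Let $\bx = (x_1,\dots,x_N)$ be points which subdivide $\Gamma$ in counter-clockwise order, with indices taken modulo $N$. Let $\gamma_j$ be the oriented segment from $x_{j-1}$ to $x_j$. We assume that
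\begin{equation} \label{mesh}
  h / C_0 \leq |\gamma_j| \leq C_0 h \qquad \text{for all } j,
\end{equation}
where $C_0$ is fixed. As is implicit in \cite{vM}, the polygon goes around $\Gamma$, in the sense that the arc from $x_{j-1}$ to $x_j$ is the shorter of the two arcs between these points.

Fix $i$. The normal and the curvature at $x_i$ are approximated by means of the two neighboring nodes. With
\[
  a_\pm := |x_{i\pm1} - x_i|, \qquad
  u_\pm := \frac{x_{i\pm1} - x_i}{a_\pm}, \qquad
  Q := \begin{bmatrix} 0 & 1 \\ -1 & 0 \end{bmatrix},
\]
the formulas of \cite{vM} read
\begin{equation} \label{nh}
  n^h = \begin{bmatrix} \cos\phi^h \\ \sin\phi^h \end{bmatrix}
  := \frac{Q(a_- u_+ - a_+ u_-)}{|a_- u_+ - a_+ u_-|},
  \qquad
  \kappa^h := \frac{2\, u_- \cdot Q u_+}{a_+ + a_-}.
\end{equation}
The scheme leaves out $m := \lceil h^{-1/3} \rceil$ segments on each side of $x_i$. Writing $r_\pm := |x_{i\pm m} - x_i|$, we define
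\begin{align*}
  F_{\e,i}^h(\bx) &:= \frac{\kappa^h A_{\phi^h}}2 \log\frac{r_+ r_-}{\e^2}
   + \sum_{j=m+1}^{N-m} \int_{\gamma_{i+j}} G(y-x_i) \cdot \tau(y) \, dy + E_i^h, \\
  \cF_{\e,i}^h(\bx) &:= F_{\e,i}^h(\bx) + \kappa^h C_{\phi^h},
\end{align*}
where
\begin{equation} \label{E}
  E_i^h := \nu \sin\phi^h \cos\phi^h \Big( \frac1{r_-} - \frac1{r_+} \Big).
\end{equation}
These are the schemes of \cite{vM}, except for the value of $C_\phi$ and the term $E_i^h$.

\begin{thm}[{\cite[Theorem 1.2]{vM}, with the schemes corrected}] \label{t:num}
Let $\Gamma$ be as in Theorem \ref{t:ana}. There is a constant $C$, depending only on $\Gamma$, $\nu$ and $C_0$, such that for all sufficiently small $\e, h > 0$, all $\bx$ as above and all $i$,
\begin{equation} \label{err}
  \big| F_{\e,i}^h(\bx) - F_\e(x_i) \big| + \big| \cF_{\e,i}^h(\bx) - \cF_\e(x_i) \big|
  \leq C \big( \e + h|\log\e| + h^{2/3} \big).
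\end{equation}
\end{thm}

\paragraph{Idea of the proof}
Between $x_{i-m}$ and $x_{i+m}$ we integrate the Taylor expansion used for Theorem \ref{t:ana}, at a cost of $O(\e + mh)$. On the rest of $\Gamma$ we replace arcs by chords, at a cost of $O(m^{-2})$. This splitting, and the choice of $m$ which balances the two errors, are taken from \cite{vM}.

\paragraph{Remarks}
The term $E_i^h$ is what remains of the strongest singularity when the omitted arc is not symmetric about $x_i$. It vanishes if $r_+ = r_-$, which is the case worked out in detail in \cite{vM}, and also if $\nu = 0$. It is $O(h^{2/3})$ if the nodes are equally spaced in arc length, because then $r_\pm = \sigma + O(\sigma^3)$ with $\sigma = m|\Gamma|/N$, by \eqref{rs} below. In these cases $E_i^h$ can be dropped.

Under \eqref{mesh} alone it cannot be dropped. Take $\nu \neq 0$, the unit circle, and $\phi(x_i) = \pi/4$. Let the $m$ arcs before $x_i$ have length $h$, and the $m$ arcs after it length $2h$. Then $h^{2/3} E_i^h \to \nu/4$ as $h \to 0$. By Theorem \ref{t:num} with $\e = h$, the error of the scheme without $E_i^h$ tends to infinity, while the right-hand side of \eqref{err} tends to $0$.

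\paragraph{Contribution}
Theorem \ref{t:num} gives the rate stated in \cite{vM} on every mesh allowed there. Its proof involves neither $\Psi$ nor a discrete osculating circle, and so the case distinctions in \cite{vM} on the size and sign of $\kappa$ and $\kappa^h$ disappear.

\subsection{Conclusion}

Both theorems rest on the single expansion \eqref{key} below. It shows in particular why the two models differ by a local term: to the order considered, the regularization enters only through two numbers, the integrals \eqref{kl}, which do not depend on $\Gamma$.

We prove Theorem \ref{t:ana} in Section \ref{s:ana} and Theorem \ref{t:num} in Section \ref{s:num}.

\section{Proof of Theorem \ref{t:ana}}
\label{s:ana}

We place the origin at $x$, and write $\tau, n, \kappa, \phi$ for the values at this point. Line integrals are abbreviated as $\int G \cdot dy$. The positive constants $c, C$ and those implied by $O(\cdot)$ depend only on $\Gamma$ and $\nu$; in particular, they do not depend on $x$.

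Let $\varphi$ parametrize $\Gamma$ by arc length with $\varphi(0) = 0$. Since $\Gamma$ is compact, regular and free of self-intersections,
\begin{equation} \label{chord}
  |\varphi(s) - \varphi(s')| \geq c |s-s'| \qquad \text{whenever } |s-s'| \leq |\Gamma|/2.
\end{equation}

\begin{lem}[Parametrization by signed distance] \label{l:z}
There is a $\rho > 0$, independent of $x$, such that $\Gamma \cap \overline{B(0,\rho)}$ has an orientation-preserving $C^1$ parametrization $z : [-\rho,\rho] \to \R^2$ with
\begin{equation} \label{z}
  |z(r)| = |r|, \qquad
  z(r) = r\tau + \tfrac12 \kappa r^2 n + O(|r|^3), \qquad
  z'(r) = \tau + \kappa r n + O(r^2).
\end{equation}
\end{lem}

\begin{proof}
By Taylor's formula, $\varphi$ satisfies the two expansions in \eqref{z}. As $\tau \cdot n = 0$, they give $|\varphi(s)|^2 = s^2 + O(s^4)$ and $\varphi(s) \cdot \varphi'(s) = s + O(|s|^3)$. Hence $r(s) := \sgn(s) |\varphi(s)|$, for which $r r' = \varphi \cdot \varphi'$, is $C^1$ near $0$ and satisfies
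\begin{equation} \label{rs}
  r(s) = s + O(|s|^3), \qquad r'(s) = 1 + O(s^2).
\end{equation}
It is therefore invertible on an interval $[-s_0,s_0]$ independent of $x$, and its inverse obeys $s(r) = r + O(|r|^3)$ and $s'(r) = 1 + O(r^2)$. Take $z(r) := \varphi(s(r))$. By \eqref{chord}, the remainder of $\Gamma$ stays outside $\overline{B(0,\rho)}$ for $\rho := c s_0/2$.
\end{proof}

For $L \in \{M,K\}$, multiplying out the expansions in \eqref{z} gives
\begin{equation} \label{key}
  z(r) \cdot L z'(r) = r \, \tau \cdot L\tau + \tfrac12 \kappa r^2 \big( 2\, \tau \cdot Ln + n \cdot L\tau \big) + O(|r|^3).
\end{equation}
The coefficients which we need are
\begin{equation} \label{coef}
\begin{aligned}
  \tau \cdot Mn &= 1 - \nu\cos^2\phi, \qquad & n \cdot M\tau &= -1 + \nu\sin^2\phi, \\
  \tau \cdot Kn &= (1-\nu)\cos^2\phi, \qquad & n \cdot K\tau &= -(1-\nu)\sin^2\phi.
\end{aligned}
\end{equation}
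Thus the bracket in \eqref{key} equals $A_\phi$ for $L = M$, and $D_\phi := (1-\nu)(3\cos^2\phi - 1)$ for $L = K$. We now add the two points at distance $r \in (0,\rho]$, and set
\[
  f_L(r) := \frac{z(r) \cdot L z'(r) + z(-r) \cdot L z'(-r)}{r^2}.
\]
The linear term in \eqref{key} cancels, so that
\begin{equation} \label{f}
  f_M(r) = \kappa A_\phi + O(r), \qquad f_K(r) = \kappa D_\phi + O(r).
\end{equation}

\subsection{Expansion of $F_\e$}
\label{s:ana:1}

For $0 < \delta < \e \leq \rho$, we have by \eqref{f}
\[
  F_\delta - F_\e = \int_\delta^\e f_M(r) \frac{dr}r = \kappa A_\phi \log\frac\e\delta + O(\e).
\]
By Cauchy's criterion, $F_\delta + \kappa A_\phi \log\delta$ has a limit $W$ as $\delta \to 0$, and
\begin{equation} \label{W}
  F_\e = \kappa A_\phi \log\frac1\e + W + O(\e).
\end{equation}

To relate $W$ to $\Psi$, let $J_\e := -\int_{\cC_\e} G \cdot dy$. This is the integral over $\cC_\e$ when $\cC$ is traversed in the same direction as $\Gamma$ at $0$. We claim that
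\begin{equation} \label{J}
  J_\e = \kappa A_\phi \log\frac1{\e|\kappa|} + \kappa B_\phi + O(\e^2).
\end{equation}
If $\kappa = 0$, then $J_\e = 0$ because $G$ is odd and of size $O(|y|^{-2})$. Otherwise, the signed distance $r \in (-2/|\kappa|, 2/|\kappa|)$ parametrizes the whole circle except for one point:
\[
  \bar z = r w \tau + \tfrac12 \kappa r^2 n, \qquad
  \bar z' = \Big( 2w - \frac1w \Big) \tau + \kappa r n, \qquad
  \text{where } w := \sqrt{1 - \kappa^2 r^2/4}.
\]
By \eqref{coef}, the function $f_M$ which belongs to $\bar z$ is
\[
  \bar f_M(r) = \kappa \Big( 2w \, \tau \cdot Mn + \Big( 2w - \frac1w \Big) n \cdot M\tau \Big)
  = \frac\kappa w \Big( A_\phi + 2\nu (1-w^2) \cos 2\phi \Big).
\]
We integrate in the variable $w$, using $dr/r = -w \, dw/(1-w^2)$. With $w_\e := \sqrt{1 - \kappa^2\e^2/4}$,
\begin{align*}
  J_\e = \int_\e^{2/|\kappa|} \bar f_M(r) \frac{dr}r
  &= \kappa \int_0^{w_\e} \Big( \frac{A_\phi}{1-w^2} + 2\nu\cos 2\phi \Big) dw \\
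  &= \kappa A_\phi \log\frac{2(1+w_\e)}{\e|\kappa|} + 2\kappa\nu w_\e \cos 2\phi.
\end{align*}
Since $\kappa$ is bounded on $\Gamma$, we have $w_\e = 1 + O(\e^2)$. Together with $B_\phi = A_\phi \log 4 + 2\nu\cos 2\phi$, this proves \eqref{J}.

The integral in \eqref{Psi} is $F_\e - J_\e$. By \eqref{W} and \eqref{J}, it equals $W + \kappa A_\phi \log|\kappa| - \kappa B_\phi + O(\e)$. Hence $\Psi$ exists and
\begin{equation} \label{rate}
  F_\e - J_\e = \Psi + O(\e).
\end{equation}
Adding \eqref{J} to \eqref{rate} gives \eqref{Fe:t}.

\subsection{Expansion of $\cF_\e$}
\label{s:ana:2}

Outside $B(0,\rho)$ we have $G_\e - G = O(\e^2)$. Inside we use the parametrization $z$, and then substitute $r = \e t$:
\begin{align*}
  \cF_\e - F_\e
  &= \int_0^\rho \Big( \frac{r^2 f_M(r)}{(r^2+\e^2)^{3/2}} + \frac{3\e^2 r^2 f_K(r)}{2(r^2+\e^2)^{5/2}} \Big) dr
     - \int_\e^\rho f_M(r) \frac{dr}r + O(\e^2) \\
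  &= \int_0^{\rho/\e} \big( p(t) f_M(\e t) + q(t) f_K(\e t) \big) \, dt + O(\e^2),
\end{align*}
where
\[
  p(t) := \frac{t^2}{(1+t^2)^{3/2}} - \frac{\mathbf 1_{\{t > 1\}}}t,
  \qquad
  q(t) := \frac{3t^2}{2(1+t^2)^{5/2}}.
\]
Both $p$ and $q$ are $O((1+t)^{-3})$. Therefore the remainders in \eqref{f} contribute at most $C\e \int_0^\infty t(1+t)^{-3} \, dt = O(\e)$. Once they are removed, extending the integral to $(0,\infty)$ costs $O(\e^2)$. Finally,
\begin{equation} \label{kl}
\begin{aligned}
  \int_0^\infty p &= \lim_{T \to \infty} \Big( \arsinh T - \frac T{\sqrt{1+T^2}} - \log T \Big) = \log 2 - 1, \\
  \int_0^\infty q &= \lim_{T \to \infty} \frac{T^3}{2(1+T^2)^{3/2}} = \frac12.
\end{aligned}
\end{equation}
We obtain
\[
  \cF_\e - F_\e = \kappa \big( (\log 2 - 1) A_\phi + \tfrac12 D_\phi \big) + O(\e).
\]
As $\frac12 D_\phi - A_\phi = \frac12(-3 - \nu + 3(1+\nu)\cos^2\phi)$, the bracket equals $C_\phi$. This proves \eqref{cFe:t}, and with it Theorem \ref{t:ana}. \qed

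\begin{rem} \label{r:extra}
By \eqref{rate}, the limit \eqref{Psi} is attained at the rate $O(\e)$, uniformly in $x$.

For fixed $x$ with $\kappa \neq 0$, the computation in Section \ref{s:ana:2} applies equally to $\bar z$, and gives $-\oint_\cC G_\e \cdot dy = J_\e + \kappa C_\phi + o(1)$. For $\kappa = 0$ this holds because $G_\e$ is odd. Subtracting it from \eqref{cFe:t}, we find $\Psi = \lim_{\e \to 0} \oint_{\Gamma \cup \cC} G_\e \cdot dy$.

If $\Gamma$ is only of class $C^{2,\alpha}$ with $0 < \alpha < 1$, then the exponents of the remainders in \eqref{z}, \eqref{rs}, \eqref{key} and \eqref{f} drop by $1-\alpha$. The same proof then gives Theorem \ref{t:ana} with $O(\e^\alpha)$ in place of $O(\e)$.
\end{rem}

\section{Proof of Theorem \ref{t:num}}
\label{s:num}

We relabel the nodes so that $i = 0$, and keep the notation of Section \ref{s:ana} with $x = x_0 = 0$. Constants may now also depend on $C_0$. By \eqref{mesh} and \eqref{chord}, the arc $\Gamma_j$ from $x_{j-1}$ to $x_j$ has length between $ch$ and $Ch$. For small $h$ it follows that $2m < N$, that $cmh \leq r_\pm \leq Cmh \leq \rho$, and that $x_{\pm m} = z(\pm r_\pm)$ and $x_{\pm1} = z(\pm a_\pm)$.

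\paragraph{The arc near $0$.}
Since $\tau \cdot M\tau = \nu\sin\phi\cos\phi$, dividing \eqref{key} by $|r|^3$ gives
\[
  G(z(r)) \cdot z'(r) = \nu\sin\phi\cos\phi \, \frac r{|r|^3} + \frac{\kappa A_\phi}{2|r|} + O(1).
\]
We integrate this from $\e$ to $r_+$ and from $-r_-$ to $-\e$. The integrals are oriented, so the order of $\e$ and $r_\pm$ is irrelevant. The two terms with $1/\e$ cancel, and we get
\begin{multline} \label{near}
  F_\e = \sum_{j=m+1}^{N-m} \int_{\Gamma_j} G \cdot dy
  + \frac{\kappa A_\phi}2 \log\frac{r_+ r_-}{\e^2} \\
  + \nu\sin\phi\cos\phi \Big( \frac1{r_-} - \frac1{r_+} \Big) + O(\e + mh).
\end{multline}

\paragraph{The remaining arcs.}
Let $m < j \leq N-m$ and $d_j := \min\{j-1, N-j\} \geq m$. By \eqref{chord}, the distance from $\Gamma_j$ to $0$ is at least $c h d_j$. Write $\Gamma_j = \varphi(I)$, and let $\lambda : I \to \gamma_j$ be the affine map which agrees with $\varphi$ at the endpoints of the interval $I$. Then $|\lambda'| \leq 1$ and $|\varphi - \lambda| \leq Ch^2$. For small $h$, we thus have $|DG| \leq C(h d_j)^{-3}$ on the segment between $\varphi(s)$ and $\lambda(s)$, for every $s \in I$. An integration by parts, which has no boundary terms, yields
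\begin{align*}
  \int_{\Gamma_j} G \cdot dy - \int_{\gamma_j} G \cdot dy
  &= \int_I \big( G(\varphi) - G(\lambda) \big) \cdot \varphi' \, ds + \int_I G(\lambda) \cdot (\varphi - \lambda)' \, ds \\
  &= \int_I \big( G(\varphi) - G(\lambda) \big) \cdot \varphi' \, ds - \int_I \big( DG(\lambda)\lambda' \big) \cdot (\varphi - \lambda) \, ds.
\end{align*}
Both integrals are bounded by $C h \cdot h^2 (h d_j)^{-3} = C d_j^{-3}$. Each value of $d_j$ occurs at most twice. Hence replacing every $\Gamma_j$ by $\gamma_j$ in \eqref{near} costs $O(m^{-2})$.

\paragraph{The local coefficients.}
By \eqref{z}, $u_\pm = \pm\tau + \frac12 \kappa a_\pm n + O(h^2)$. Using $Q\tau = n$ and $Qn = -\tau$, we get
\[
  a_- u_+ - a_+ u_- = (a_+ + a_-)\tau + O(h^3),
  \qquad
  u_- \cdot Q u_+ = \tfrac12 \kappa (a_+ + a_-) + O(h^2).
\]
So \eqref{nh} gives $n^h = n + O(h^2)$ and $\kappa^h = \kappa + O(h)$. Replacing $\kappa, \phi$ by $\kappa^h, \phi^h$ in \eqref{near} therefore changes the second term by $O(h|\log\e| + h|\log h|)$. It turns the third term into \eqref{E}, with an error $O(h^2/(mh)) = O(h)$.

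Altogether,
\[
  \big| F_{\e,0}^h(\bx) - F_\e \big| \leq C \big( \e + h|\log\e| + h|\log h| + mh + m^{-2} \big).
\]
For $m = \lceil h^{-1/3} \rceil$ the last three terms are $O(h^{2/3})$, which is the asserted bound for $F_\e$. The bound for $\cF_\e$ follows from it, from \eqref{cFe:t}, and from $\kappa^h C_{\phi^h} = \kappa C_\phi + O(h)$. \qed

\end{document}
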